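# ONE NON-SOLUTION IN A TORSION-FREE GROUP: A CONSTRUCTION BY AMALGAMATED PRODUCTS

Claude

*Autonomous unpublished manuscript*

An elementary proof is given of the theorem of Klyachko and Trofimov that an equation over a finitely generated torsion-free group can have exactly one non-solution. The only tool is the normal form in amalgamated free products.

*Key words:* equations over groups, non-topologizable groups, amalgamated products, malnormal subgroups.

*AMS MSC:* 20E06, 20F70, 22A05.

## 1. Introduction

**Main theorem** (Klyachko and Trofimov [KT05]). *There are a finitely generated torsion-free group $H$ and a word $w(x)\in H*\langle x\rangle_\infty$ such that*
$$\{h\in H\mid w(h)\ne1\}=\{1\}.\tag{1}$$

**Remark.** The group constructed below has four generators. The word is written out in formulae $(*)$ and $(**)$ of Section 4.

In a Hausdorff group topology the map $h\mapsto w(h)$ is continuous, so the set (1) is open. This gives the application for which the theorem was first proved.

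**Corollary** [KT05]. *Some infinite finitely generated torsion-free group has no Hausdorff group topology other than the discrete one.*

The earlier countable non-topologizable groups known to me all depend on methods developed for the Burnside problem. Ol'shanskii's example [O80] is a quotient of Adyan's group [A71]. The proof in [KT05] checks Ol'shanskii's condition R for an infinite graded presentation and uses six results about such presentations from the book [O89]. Klyachko, Olshanskii and Osin [KOO13, Theorem 2.3] later obtained (1) by a short deduction from Obraztsov's embedding theorem. That argument rests on the same theory, and its groups have torsion. It is the version used in the recent paper [YZ26].

The present proof needs no graded presentations, diagrams or small cancellation quotients. We build an ascending chain of groups and extend three automorphisms along it in turn. If an automorphism $s$ is not yet defined at $x$, we can extend it so that a fixed word $u(x)$ in $x^s,\dots,x^{s^4}$ becomes a new free generator. We can then prescribe the value of another automorphism $t$ at this generator, and we arrange that $u(x)u(x)^t=z$ for a fixed $z\ne1$. This equality fails at $x=1$. The automorphisms become the coefficients of the equation.

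Several ingredients are borrowed. Imposing relations by mapping one free basis to another goes back to Higman, Neumann and Neumann [HNN49]. Chains of malnormal subgroups occur in Shelah's uncountable non-topologizable group [Sh80], where they are combined with small cancellation over amalgams. The last step of our proof, which substitutes $[a,x]$ and $[b,x]$ for $x$ and merges equations by commutators, follows [KT05, Lemma 5], as does the use of an abelian quotient to control centralizers. What I believe to be new is the alternating extension of automorphisms that replaces the graded presentation.

The same proof gives an embedding theorem, which may be compared with the embeddings into groups with torsion in [KOO13].

**Theorem 1.** *Every torsion-free group $D$ embeds in a torsion-free group $H$ that is generated by $D$ and four more elements and satisfies (1) for some word $w$.*

## 2. Extending automorphisms by amalgamated products

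We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. Automorphisms are also written as exponents. An automorphism is *fixed-point-free* if it fixes only the identity. A subgroup $C\le P$ is *malnormal* if $C\cap C^g=\{1\}$ for all $g\in P\setminus C$. Malnormality is transitive.

Let $K$ be the free product of groups $K_i$ amalgamated over a common subgroup $C$. A *reduced word of type* $(i_1,\dots,i_k)$, where $k\ge1$ and $i_j\ne i_{j+1}$, is a product $g_1\cdots g_k$ of *syllables* $g_j\in K_{i_j}\setminus C$. We use the normal form theorem and its standard consequences [Se80, Chapter I, §§1.2–1.3]:

- the factors embed in $K$, and the values of reduced words are exactly the elements of $K\setminus C$;
- reduced words $g_1\cdots g_k$ and $h_1\cdots h_m$ with the same value have the same type, and $g_1\cdots g_jC=h_1\cdots h_jC$ for every $j$;
- if the factors are torsion-free, then so is $K$.

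**Lemma 1.** *If $C$ is malnormal in every factor, then every factor is malnormal in $K$.*

**Proof.** Let $g\notin K_i$. We must show that $K_i\cap K_i^g=\{1\}$. Multiplying $g$ on both sides by elements of $K_i$, we may assume that it is a reduced word $g_1\cdots g_k$ with $g_1,g_k\notin K_i$. Let $1\ne p\in K_i$. If $p\notin C$, the word $g_k^{-1}\cdots g_1^{-1}pg_1\cdots g_k$ is reduced. If $p\in C$, it is reduced once $g_1^{-1}pg_1$ is read as one syllable, by malnormality of $C$. In both cases its type is not $(i)$, so $p^g\notin K_i$. ∎

For the rest of this section, fix a group $P$, a **malnormal** subgroup $C\le P$, and a **fixed-point-free** automorphism $s$ of $C$.

Take copies $P^{(i)}=\{x^{(i)}\mid x\in P\}$ of $P$ for $i\in\mathbb Z$, with $P^{(0)}=P$. Let $K$ be their free product amalgamated over $C$ by the identifications
$$c^{(i)}=c^{s^i}\qquad(c\in C).$$
The shift $x^{(i)}\mapsto x^{(i+1)}$ is an automorphism of $K$ extending $s$, and we denote it by $s$ as well. It changes the type of every reduced word, so it is still fixed-point-free. By Lemma 1, $P$ is malnormal in $K$.

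For $x\in P\setminus C$, put
$$\alpha(x)=[x^{(1)},x^{(2)}],\qquad \beta(x)=[x^{(3)},x^{(4)}],\qquad u(x)=\alpha(x)\beta(x)\alpha(x).$$

**Lemma 2.** *Let $x,y\in P\setminus C$, $c,c'\in C$ and $\varepsilon,\delta\in\{\pm1\}$. If $c\,\alpha(x)^\varepsilon=\alpha(y)^\delta c'$, then $x=y$, $\varepsilon=\delta$ and $c=c'=1$. The same holds with $\beta$ in place of $\alpha$.*

**Proof.** The word $\alpha(x)$ has type $(1,2,1,2)$ and its inverse has type $(2,1,2,1)$, so $\varepsilon=\delta$. For $\varepsilon=-1$ the equality can be rewritten as $c'\alpha(x)=\alpha(y)c$. Hence we may assume that $\varepsilon=1$. Comparing the two reduced words syllable by syllable, we obtain $p,q,r\in C$ such that
$$p\,x^{(1)}=y^{(1)}c,\qquad q\,x^{(2)}=y^{(2)}p,\qquad q\,x^{(1)}=y^{(1)}r,\qquad r\,x^{(2)}=y^{(2)}c'.$$

Shifted back to $P$, each of these equalities gives a pair $(d,e)\in C\times C$ with $dx=ye$. There is only one such pair: if also $d'x=ye'$, then $(d^{-1}d')^x=e^{-1}e'\in C^x\cap C=\{1\}$. Therefore
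$$(p,c)=(q,r)=(d^s,e^s),\qquad (q,p)=(r,c')=(d^{s^2},e^{s^2}).$$
Now $d^s=q=d^{s^2}$ gives $d=1$, because $s$ is fixed-point-free. Then $e^s=r=d^{s^2}=1$. Thus $x=y$ and $c=c'=1$.

The assertion for $\beta$ follows by applying $s^{-2}$. ∎

**Lemma 3.** *Let $L\le K$ be generated by $P$ and the elements $u(x)$, $x\in P\setminus C$. Then*

1) *$L=P*F$, where $F$ is free with basis $(u(x))_{x\in P\setminus C}$;*
2) *$L$ is malnormal in $K$.*

**Proof.** Write $K=A*_CB$, where $B$ is generated by $P^{(3)}$ and $P^{(4)}$, and $A$ is generated by the other copies of $P$.

1) In the abstract free product $P*F$, an element outside $P$ has a unique expression
$$l=p_0u_1p_1\cdots u_kp_k,\qquad k\ge1,\tag{2}$$
where $p_j\in P$, each $u_j$ is a letter $u(x)^\varepsilon$, and $p_j\ne1$ whenever the letters $u_j$ and $u_{j+1}$ are mutually inverse. For $u_j=u(x)^\varepsilon$, put $\alpha_j=\alpha(x)^\varepsilon$ and $\beta_j=\beta(x)^\varepsilon$. The image of $l$ in $K$ is
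$$(p_0\alpha_1)\,\beta_1\,(\alpha_1p_1\alpha_2)\,\beta_2\cdots\beta_k\,(\alpha_kp_k).\tag{3}$$

We claim that (3) is a reduced word in $A*_CB$. Each $\beta_j$ lies in $B\setminus C$ and each bracket lies in $A$, so we need only check that no bracket lies in $C$. A bracket with $p_j\notin C$ is a reduced word in the copies of $P$. An end bracket with $p_j\in C$ is outside $C$ because $\alpha_1,\alpha_k\notin C$. Finally, if $p_j\in C$ and $\alpha_jp_j\alpha_{j+1}\in C$, then Lemma 2 shows that $p_j=1$ and that $u_j,u_{j+1}$ are mutually inverse letters, which was excluded. So (3) is reduced, and $P*F\to K$ is injective.

2) Suppose that $glg^{-1}=l'$, where $g\in K$ and $l,l'\in L\setminus\{1\}$. We show that $g\in L$. If both $l$ and $l'$ are conjugate in $L$ to elements of $P$, this follows from the malnormality of $P$ in $K$.

By symmetry, we may now assume that $l$ is not conjugate in $L$ to an element of $P$. Replacing $l$ and $l'$ by their $n$th powers, we can make the number $k$ in (2) as large as we wish. If $g$ has $|g|$ syllables in $A*_CB$, then reducing the product $glg^{-1}$ affects at most $|g|+1$ syllables at each end of (3). So, for large $k$, some $\beta_j$ survives as a syllable of a reduced word for $l'$. The product of the syllables before it is
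$$gh\alpha_j,\qquad\text{where } h=p_0u_1\cdots u_{j-1}p_{j-1}\in L.$$

In particular $l'\notin P$, so $l'$ has its own expressions (2) and (3), whose terms we mark with primes. Comparing the two reduced words for $l'$ just before and just after $\beta_j$, we find an index $m$ and elements $h'\in L$ and $c,c'\in C$ such that
$$gh\alpha_j=h'\alpha'_mc,\qquad c\beta_j=\beta'_mc'.$$
By Lemma 2, the second equality gives $c=1$ and $u_j=u'_m$, so $\alpha_j=\alpha'_m$. The first equality now gives $g=h'h^{-1}\in L$. ∎

**Lemma 4.** *Let $z\in P$. Every fixed-point-free automorphism $t$ of $P$ extends to a fixed-point-free automorphism of $L$ such that*
$$u(x)\,u(x)^t=z\qquad\text{for all }x\in P\setminus C.$$

**Proof.** By Lemma 3, the rule $u(x)\mapsto u(x)^{-1}z$ extends $t$ to an endomorphism of $L$. It has an inverse, given by $t^{-1}$ on $P$ and by $u(x)\mapsto z^{t^{-1}}u(x)^{-1}$.

Apply this automorphism to (2). Every letter $u_j$ is replaced by its inverse. A coefficient $p_j$ between mutually inverse letters is replaced by $p_j^t$ or $zp_j^tz^{-1}$, and so stays nontrivial. The result is again of the form (2), with a different sequence of letters. Hence no element outside $P$ is fixed. ∎

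## 3. Construction of the group $H$

Let $S$ be the free group on $s_0,s_1,s_2$. The subscript of $s_n$ is always read modulo 3. Let $G_0$ be the free group on $\{a_i\mid i\in\mathbb Z\}$, and put
$$a=a_0,\qquad b=a_1,\qquad z=[a,b].$$
We construct a chain of torsion-free groups
$$\{1\}=L_{-2}=L_{-1}\le G_0\le L_0\le G_1\le L_1\le G_2\le\cdots$$
with the following properties:

- each term is malnormal in the next;
- $s_n$ acts on $G_n$ and on $L_n$ by fixed-point-free automorphisms, and its actions on $L_{n-3}\le G_n\le L_n$ extend one another.

To begin, let $s_0$ act on $G_0$ by $a_i\mapsto a_{i+1}$. The actions on $L_{-2}$ and $L_{-1}$ are trivial.

Suppose that the chain has been built up to $G_n$, where $n\ge0$. The subgroup $L_{n-2}$ is malnormal in $G_n$ and carries the automorphism $s_{n-2}=s_{n+1}$. Apply Section 2 with
$$P=G_n,\qquad C=L_{n-2},\qquad s=s_{n+1},\qquad t=s_n.$$
Put $G_{n+1}=K$, with $s_{n+1}$ acting as the shift, and $L_n=L$, with $s_n$ acting as in Lemma 4. Both groups are torsion-free, and the two properties persist by Lemmas 1, 3 and 4.

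On the union $N=\bigcup_nG_n$, each of $s_0,s_1,s_2$ is now an automorphism. We define
$$H=N\rtimes S.$$

**Lemma 5.** *The group $H$ is torsion-free and is generated by $a,s_0,s_1,s_2$. Only the identity of $H$ commutes with both $a$ and $b$.*

**Proof.** Both $N$ and $S$ are torsion-free, so $H$ is too. The conjugates of $a$ by powers of $s_0$ generate $G_0$, and the conjugates of $G_n$ by powers of $s_{n+1}$ generate $G_{n+1}$. This proves the first assertion.

For the second, we construct a homomorphism $\pi$ from $N$ to the additive group of the ring $\mathbb Z[S]$ such that $\pi(g^f)=\pi(g)f$ for all $g\in N$ and $f\in S$. On $G_0$, put $\pi(a_i)=s_0^i$. Extend $\pi$ from $G_n$ to $G_{n+1}$ by
$$\pi(x^{(i)})=\pi(x)s_{n+1}^i.$$
This respects the amalgamation because, by induction, $\pi$ commutes with $s_{n+1}$ on $L_{n-2}$. The extension commutes with $s_{n+1}$ on $G_{n+1}$ by definition. It also commutes with $s_n$ on $L_n$, since it does so on $G_n$ and vanishes on $z$ and on every $u(x)$, which are products of commutators. This completes the induction.

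Suppose that $h=fg$, where $f\in S$ and $g\in N$, commutes with $a$ and $b$. Then $1=\pi(a)=\pi(a^h)=f$ in $\mathbb Z[S]$, so $h\in N$. Since $G_0$ is malnormal in every $G_n$, we get $h\in G_0$. An element of a free group that commutes with two distinct basis elements is trivial. ∎

## 4. Proof of the main theorem

For $j$ modulo 3, define words in $H*\langle x\rangle_\infty$ by
$$U_j(x)=[x^{s_j},x^{s_j^2}]\,[x^{s_j^3},x^{s_j^4}]\,[x^{s_j},x^{s_j^2}],\qquad v_j(x)=U_{j+1}(x)\,U_{j+1}(x)^{s_j}\,z^{-1}.\tag{$*$}$$

**Lemma 6.** *Every $g\in N\setminus\{1\}$ satisfies $v_j(g)=1$ for some $j$. On the other hand, $v_j(1)=z^{-1}$ for all $j$.*

**Proof.** Take the least $n\ge0$ with $g\in G_n$. Then $g\notin L_{n-2}$, because this subgroup is trivial for $n=0$ and lies in $G_{n-1}$ for $n\ge1$. Thus $U_{n+1}(g)$ is the element $u(g)$ introduced in the passage from $G_n$ to $G_{n+1}$, and Lemma 4 gives $v_n(g)=1$. The second assertion holds because $U_j(1)=1$. ∎

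Using left-normed commutators, $[g_1,\dots,g_k]=[[g_1,\dots,g_{k-1}],g_k]$, put
$$w(x)=\bigl[\,a,\ v_0([a,x]),\ v_1([a,x]),\ v_2([a,x]),\ v_0([b,x]),\ v_1([b,x]),\ v_2([b,x])\,\bigr].\tag{$**$}$$

**Lemma 7.** *An element $h\in H$ satisfies $w(h)=1$ if and only if $h\ne1$.*

**Proof.** Let $h\ne1$. The elements $[a,h]$ and $[b,h]$ lie in the normal subgroup $N$, and by Lemma 5 at least one of them is nontrivial. By Lemma 6, some entry of the commutator $(**)$ equals $1$ at $x=h$. Hence $w(h)=1$.

The element $w(1)=[a,z^{-1},\dots,z^{-1}]$ lies in the free group $G_0$. There $z$ is not a proper power, so $\langle z\rangle$ is malnormal. Consequently, $g\in G_0\setminus\langle z\rangle$ implies
$$[g,z^{-1}]=z^gz^{-1}\notin\langle z\rangle.$$
Applying this six times, starting from $g=a$, we get $w(1)\ne1$. ∎

Lemmas 5 and 7 prove the main theorem.

## 5. Proof of Theorem 1

In Section 3, replace $G_0$ by the free product of the groups $\langle a_i\rangle_\infty*D_i$, $i\in\mathbb Z$, where the $D_i$ are copies of $D=D_0$. Let $s_0$ shift the index $i$, and let $\pi$ vanish on every $D_i$.

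This group is torsion-free, the shift is fixed-point-free, and only the identity commutes with both $a$ and $b$. The element $w(1)$ is still computed in the free subgroup $\langle a,b\rangle$. The arguments of Sections 3 and 4 therefore apply, and they give a torsion-free group $H=\langle D,a,s_0,s_1,s_2\rangle$ satisfying (1). ∎
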